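\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,booktabs,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\hv}{\hat{v}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\lpoa}{\mathrm{LPoA}}
\newcommand{\LK}{\mathrm{LK}}
\newcommand{\PQ}{\mathrm{PQ}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf The efficiency of resource allocation with budgets\\ beyond pure Nash equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A divisible resource is sold to $n$ users with concave valuations and private budgets. Caragiannis and Voudouris proved that the Kelly mechanism has liquid price of anarchy $2$ over pure Nash equilibria and that no mechanism does better than $2-1/n$. They asked what happens under more general equilibria and under incomplete information. We show that the bound of $2$ can be kept under incomplete information, even when types are arbitrarily correlated. The mechanism is Kelly with limit orders: each user states how much she spends at every price. It has Bayes--Nash equilibria under a mild assumption, and its liquid price of anarchy over all Bayes correlated equilibria is exactly $2$. Richer signals are necessary, since every mechanism with monotone scalar signals loses a factor of $\Omega(\log n/\log\log n)$ on some correlated prior. For Kelly itself, we prove that the bound of $2$ extends to correlated equilibria, but fails for coarse correlated equilibria and for Bayes--Nash equilibria with independent types. Finally, a less natural mechanism attains exactly $2-1/n$ for all these equilibrium concepts. For that mechanism, we prove the existence of Nash equilibria only under complete information.
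\end{abstract}

\section{Introduction}\label{sec:intro}
Bandwidth, processor time and storage are often shared through simple auctions. The best known is the mechanism of \citet{K97}, in which every user pays her bid and receives a share proportional to it. \citet{JT04} showed that its pure Nash equilibria achieve at least $3/4$ of the optimal social welfare.

When users have budgets, the usual benchmark is the \emph{liquid welfare} \citep{DPL14,ST13}, which counts the value of each user only up to her budget. The \emph{liquid price of anarchy} ($\lpoa$) is the worst ratio between the optimal liquid welfare and that of an equilibrium. The main result of \citet{CV17} is that the $\lpoa$ of Kelly is exactly $2$, and that every $n$-player mechanism has $\lpoa$ at least $2-1/n$.

Their upper bound concerns pure Nash equilibria, in which every user in effect knows the price she will face. They asked whether Kelly remains optimal within low-order terms for correlated or Bayes--Nash equilibria. To our knowledge, the best bound on Kelly for these concepts is $2.618$, due to \citet{CST16}, and in the Bayesian case it requires independent types. We know of no mechanism for this setting that has been shown to guarantee a factor of $2$ in all Bayes--Nash equilibria.

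\paragraph{Our results and techniques.}
Our main result is such a mechanism. In the \emph{limit-order Kelly} mechanism ($\LK$), a user submits a non-increasing function that gives her spending at each price. The price equals the total spending, and shares are proportional to spending. The mechanism is deterministic and anonymous, and it does not use the prior. Its $\lpoa$ is exactly $2$ over all Bayes correlated equilibria, for arbitrarily correlated types. This covers mixed, correlated and Bayes--Nash equilibria. By the lower bound of \citep{CV17}, $2$ is the best constant.

The size of the signals matters. Caragiannis and Voudouris observed that multi-dimensional signals do not help against their lower bound. With correlated types, they make an unbounded difference: the lower bound for scalar mechanisms rises from $2-1/n$ to $\Omega(\log n/\log\log n)$.

The answer to their question depends on the concept. For correlated equilibria, Kelly has $\lpoa$ exactly $2$ and so remains almost optimal. For coarse correlated equilibria, and for Bayes--Nash equilibria with independent types, its $\lpoa$ exceeds $2$ by a constant, and mechanisms with richer signals beat it.

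Last, the \emph{price-quoting} mechanism ($\PQ$) attains exactly $2-1/n$, even for Bayes coarse correlated equilibria. It has a pure Nash equilibrium in every game of complete information, but it uses unbounded priorities and we do not claim that it has Bayes--Nash equilibria in general. Table~\ref{tab:results} lists our bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{llcl}
\toprule
Mechanism & Equilibria & $\lpoa$ & Theorem\\
\midrule
all scalar & Bayes--Nash, correlated types & $\Omega(\log n/\log\log n)$ & \ref{thm:scalar}\\
$\LK$ & Bayes correlated, correlated types & $2$ & \ref{thm:main}, \ref{thm:exist}\\
Kelly & mixed or correlated & $2$ & \ref{thm:kelly-ce}\\
Kelly & Bayes--Nash, independent types & $>2.02$ & \ref{thm:kelly-lower}\\
Kelly & coarse correlated & $>2.06$ & \ref{thm:kelly-lower}\\
$\PQ$ & Bayes coarse correlated, correlated types & $2-1/n$ & \ref{thm:pq}\\
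\bottomrule
\end{tabular}
\caption{Summary of our bounds. The two lower bounds for Kelly hold for $n\geq 3$.}
\label{tab:results}
\end{table}

The earlier bounds for general equilibria come from deviations that ignore the player's equilibrium signal. We use small changes to that signal instead. We show that whenever a player would like to spend more at the realized price, the outcome lies on a flat piece of her spending function. Raising part of a flat piece gives a first-order inequality. A weighted sum of these inequalities bounds her loss relative to a price taker, and this gives the factor of $2$.

\paragraph{Other related work.}
Liquid welfare bounds for Kelly beyond pure equilibria were first proved in \citep{CV16} and improved in \citep{CST16}. Other auction formats are studied in \citep{AFGR17,CKK25,KST26}. \citet{BKK21} obtain a factor of $2$ for a particular class of equilibria, those based on pacing. The closest mechanism to $\LK$ is the first-price pacing game of \citet{FLS24}, in which advertisers report constraints such as a budget and a maximum bid. For several items, they prove a bound of $2$ for pure equilibria and of $4$ for mixed and Bayes--Nash equilibria. Uniform-price variants of Kelly with scalar bids and no budgets are analyzed in \citep{CFS26}. Correlated types are known to cause large losses in item bidding \citep{BR11,FFGL13}.

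The ingredients of our mechanisms are classical. Bidding with schedules goes back to \citet{W79}, and market games with limit orders were developed in \citep{D82,M03,DS09}. In $\PQ$, letting the other players set each player's price follows \citet{H79} and \citet{S80}, and the priorities are a form of the integer games used in Nash implementation \citep{M99}. \citet{J92} discusses the drawbacks of that device.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} defines the model and $\LK$. Section~\ref{sec:scalar} proves the lower bound for scalar signals. Section~\ref{sec:structure} analyzes best responses, and Section~\ref{sec:prop} applies this analysis to $\LK$ and Kelly. Section~\ref{sec:pq} presents $\PQ$, and Section~\ref{sec:open} lists what remains open.

\section{Definitions and notation}\label{sec:prelim}
One unit of a resource is divided among $n\geq2$ players. The \emph{type} $t_i=(v_i,c_i)$ of player $i$ consists of a budget $c_i\in(0,\infty]$ and a non-decreasing, concave and differentiable valuation $v_i:[0,1]\to\mathbb{R}_{\geq0}$. In particular, $v_i'$ is continuous. As in \citep{CV17}, we allow $v_i(0)>0$. We write $\hv_i=\min\{v_i,c_i\}$ and $a^+=\max\{a,0\}$.

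A \emph{mechanism} maps a vector $\sss$ of signals to shares $g_i\geq0$ with $\sum_i g_i\leq1$ and to payments $p_i\geq0$. Every player has a signal that gives her share $0$ and payment $0$. Her utility is $u_i=v_i(g_i)-p_i$ if $p_i\leq c_i$, and $-\infty$ otherwise. A mechanism is \emph{scalar} if signals are non-negative reals and $g_i$ is non-decreasing in $s_i$. The mechanisms defined in \citep[Section~2]{CV17} are all scalar.

A game is given by a mechanism and a finitely supported prior over type profiles $\ttt$. Types may be correlated. A joint distribution of $(\ttt,\sss)$ whose first marginal is the prior is
\begin{itemize}
\item a \emph{Bayes correlated equilibrium} \citep{BM16} if, almost surely, each $s_i$ maximizes the expected utility of player $i$ conditional on $(t_i,s_i)$;
\item a \emph{Bayes--Nash equilibrium} if, in addition, each $s_i$ is determined by $t_i$ and independent private randomness;
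\item a \emph{Bayes coarse correlated equilibrium} if, conditional on $t_i$, no player $i$ gains in expectation by switching to a fixed signal.
\end{itemize}
The third concept is the most general. When the prior is a single profile (\emph{complete information}), the three concepts are the correlated, mixed Nash and coarse correlated equilibria, respectively. In all of them, $p_i\leq c_i$ almost surely.

Following \citep{CV16,CST16}, the liquid welfare and its optimum are
\[
\LW=\sum_i\E\Big[\min\big\{\E[v_i(g_i)\mid t_i],\,c_i\big\}\Big],
\qquad
\LW^*=\E\Big[\max_{x\geq0,\ \sum_i x_i\leq1}\ \sum_i\hv_i(x_i)\Big].
\]
The $\lpoa$ of a mechanism over a class of equilibria is the supremum of $\LW^*/\LW$ over all games and all equilibria in the class. Our guarantees for $\LK$ and $\PQ$ hold even for the smaller quantity $\E[\sum_i\hv_i(g_i)]\leq\LW$.

We use the following form of the known lower bound, which allows any signal space.

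\begin{theorem}[{\citep[Theorem 3.1 and Section 7]{CV17}}]\label{thm:cv}
Suppose a mechanism has a pure Nash equilibrium when all $n$ players have valuation $v(z)=z$ and infinite budget. Then its $\lpoa$ over pure Nash equilibria is at least $2-1/n$.
\end{theorem}

We recall the argument. Let $j$ have the smallest share in that equilibrium. Give every $i\neq j$ the budget $g_i+\epsilon$ and the valuation $g_i+\epsilon+z$. The same signals remain an equilibrium, with $\LW\leq1+n\epsilon$. Giving everything to $j$ adds $1-g_j\geq1-1/n$ to the liquid welfare.

\subsection{Examples of resource allocation mechanisms}
In the \emph{Kelly} mechanism, $p_i=s_i\in\mathbb{R}_{\geq0}$ and $g_i=s_i/S$, where $S=\sum_j s_j$. Nothing is allocated if $S=0$.

A \emph{schedule} is a non-increasing, $1$-Lipschitz function $m:\mathbb{R}_{\geq0}\to\mathbb{R}_{\geq0}$. In the \emph{limit-order Kelly} mechanism $\LK$, each player $i$ submits a schedule $m_i$. The \emph{price} is the unique solution $S\geq0$ of
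\[
S=\sum_j m_j(S).
\]
Player $i$ pays $p_i=m_i(S)$ and receives $g_i=p_i/S$. Again, nothing is allocated if $S=0$, which happens only when all schedules are zero.

Constant schedules give back the Kelly mechanism. The schedule $\min\{b,(r-S)^+\}$ is a bid of $b$ that is withdrawn as the price approaches the limit $r$. The pointwise minimum and maximum of two schedules are schedules.

\section{A lower bound for all scalar mechanisms}\label{sec:scalar}
A scalar signal orders the types of a player in a single way, whatever the other players do. With correlated types, different states can call for different orders. The next bound uses only this fact, so it holds for any payment rule and even if the mechanism knows the prior.

\begin{theorem}\label{thm:scalar}
Let $K\geq2$ be an integer and $n\geq K^{6K+3}$. There is a prior such that, in every scalar mechanism, every profile of strategies that map own types to random signals has $\LW\leq(5/K)\,\LW^*$. In particular, every Bayes--Nash equilibrium under this prior loses a factor of $\Omega(\log n/\log\log n)$ when $K$ is as large as possible.
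\end{theorem}

\begin{proof}
Let $L=K^2$ and $n_k=L^{3k}$. All budgets are infinite. For $k\in[K]$, type $k$ has the valuation
\[
v_k(z)=L^{-2k}\big(1-e^{-n_kz}\big)\leq\min\{L^{-2k},L^kz\}.
\]
In \emph{scenario} $k$, there are $n_k$ players of type $k$ and $Ln_k$ players of each other type in $[K]$. The remaining players have valuation zero. These roles are assigned uniformly at random, which is possible because $n\geq KLn_K$. Scenario $k$ has probability $L^{-k}/Z$, where $Z$ normalizes. Dividing the resource equally among the players of type $k$ gives value $(1-1/e)L^k$ in scenario $k$. Hence $\LW^*\geq(1-1/e)K/Z$.

Draw in advance the signal that each player would send with each type, and condition on these draws. The \emph{top type} of a player is the type in $[K]$ with the largest signal, with ties broken by index. Let $N_k$ be the number of players with top type $k$, so that $\sum_kN_k=n$. We split the expected value in scenario $k$ into four parts.
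\begin{itemize}
\item Players of types $l<k$ have total value at most $L^{k-1}$.
\item Players of types $l>k$ have total value at most $Ln_k\sum_{l>k}L^{-2l}\leq2L^{k-1}$.
\item Players of type $k$ whose top type is $k$ have expected total value at most $n_k(N_k/n)L^{-2k}=L^kN_k/n$.
\item Consider the players of type $k$ whose top type is a given $l\neq k$. Draw the roles, pick a uniformly random player $i$ of type $k$, and change her type to $l$. After the change, $i$ is uniformly distributed among the $Ln_k+1$ players of type $l$, conditional on the new roles. So her expected new share is at most $1/(Ln_k+1)$. If her top type is $l$, the change does not decrease her share. The players in question therefore have expected total share at most $1/L$ and expected total value at most $L^{k-1}$. There are $K-1$ choices of $l$.
\end{itemize}
Adding these bounds and averaging over the scenarios gives
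\[
\LW\leq\frac1Z\sum_{k=1}^K\Big(\frac{N_k}{n}+\frac{K+2}{L}\Big)\leq\frac3Z .
\]
The theorem follows since $(1-1/e)/3>1/5$.
\end{proof}

\section{The structure of best responses}\label{sec:structure}
In this section we fix one player of type $(v,c)$ and drop her index. Her \emph{outcome} is the pair $(S,p)$ of the price and her payment. For $S>0$ and $0\leq p\leq S$, we write $g=p/S$ and
\[
\gamma(S,p)=\frac{v'(g)(1-g)}{S}-1\ \geq\ -1 .
\]
If the others spend $T=S-p$, then $\gamma(S,p)$ is the derivative at $y=p$ of the concave function $f_T(y)=v\big(y/(y+T)\big)-y$. It is thus her marginal utility for spending in the Kelly mechanism. We also define
\[
\Phi(S)=\max_{z\in[0,1]}\{v(z)-Sz\},\qquad
\hat\Phi(S)=\max_{z\in[0,1]}\{\hv(z)-Sz\}.
\]
Our goal is to show that every best response in $\LK$ satisfies $\E[\hat\Phi(S)]\leq\E[2\hv(g)-p]$. We begin with an inequality for a single outcome.

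\begin{lemma}\label{lem:point}
Let $x\in[0,1]$ and $w=\hv(x)$. If $S>0$ and $0\leq p\leq\min\{S,w\}$, then
\[
w-Sx+p-2\hv(g)\ \leq\ (w-p)\,\gamma(S,p).
\]
\end{lemma}

\begin{proof}
With $\delta=w-\hv(g)$, the claim is equivalent to
\begin{equation}\label{eq:point}
2\delta\ \leq\ Sx+(w-p)\,\frac{v'(g)(1-g)}{S}.
\end{equation}
This is clear if $\delta\leq0$. Otherwise, $g<x$ and $\hv(g)=v(g)$. Put $y=g/x\in[0,1)$ and $Q=Sx$, so that $p=Qy$. Concavity gives $v'(g)\geq\delta/(x-g)$, and $(1-g)/(x-g)\geq1/x$. So the right side of \eqref{eq:point} is at least $Q+w\delta/Q-y\delta$.

Concavity also gives $\hv(g)\geq yw$, that is, $w\geq\delta/(1-y)$. Therefore
\[
Q+\frac{w\delta}{Q}\ \geq\ 2\sqrt{w\delta}\ \geq\ \frac{2\delta}{\sqrt{1-y}}\ \geq\ (2+y)\delta,
\]
where the last step uses $(2+y)^2(1-y)=4-3y^2-y^3\leq4$.
\end{proof}

To handle larger payments, we show that a player never wants to spend more than
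\[
h(S)=2\Phi(S/2)-\Phi(S).
\]
From now on, $M$ denotes the sum of the other players' schedules. We only use that $M$ is continuous, non-negative and non-increasing. Every outcome satisfies $p=S-M(S)$, which is strictly increasing in $S$.

\begin{lemma}\label{lem:cap}
The function $h$ is a schedule and $h\leq v(1)$. Suppose a schedule $m$ has outcome $(S,p)$ against $M$. If $p\leq h(S)$, then $\min\{m,h\}$ has the same outcome. Otherwise, it yields a smaller payment and a strictly larger value minus payment.
\end{lemma}

\begin{proof}
Let $z(S)$ be a maximizer in the definition of $\Phi(S)$. It is non-increasing in $S$, and the Lipschitz function $\Phi$ has derivative $-z(S)$ almost everywhere. So $h'(S)=z(S)-z(S/2)\in[-1,0]$ almost everywhere, and $h(0)=v(1)$. Moreover,
\begin{equation}\label{eq:h}
h(S)\geq2v(z(S))-Sz(S)-\Phi(S)=v(z(S))\geq Sz(S)\geq0 .
\end{equation}
Hence $h$ is a schedule. The case $p\leq h(S)$ is clear.

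Let $p>h(S)$. The new outcome $(S',p')$ has $S'<S$ and $p'<p\leq m(S')$, so $p'=h(S')$. If $S'=0$, then $v(1)=h(0)=0$ and the claim is immediate. Otherwise, the new share is $g'=1-M(S')/S'\leq g$, and $g'\geq z(S')$ by \eqref{eq:h}. The function $v(z)-S'z$ is non-increasing to the right of $z(S')$. Therefore $v(g')-p'\geq v(g)-S'g>v(g)-p$.
\end{proof}

Let $x(S)$ be the largest maximizer in the definition of $\hat\Phi(S)$, and let $w(S)=\hv(x(S))$. Both are non-increasing in $S$, and $w(S)\leq\min\{c,v(1)\}$.

\begin{lemma}\label{lem:all}
If $S>0$ and $0\leq p\leq\min\{S,c,h(S)\}$, then
\[
\hat\Phi(S)+p-2\hv(g)\ \leq\ (w(S)-p)^+\,\gamma(S,p).
\]
\end{lemma}

\begin{proof}
Write $x=x(S)$. For $p\leq w(S)$, this is Lemma~\ref{lem:point}. For $p>w(S)$, we must show that $\hat\Phi(S)+p\leq2\hv(g)$. If $v(g)\geq c$, this holds because both terms on the left are at most $c$.

Assume $v(g)<c$. Since $p>\hv(x)\geq Sx$, we have $g>x$ and $v(x)<c$. Then $\hv=v$ near $x$. So $x$ is a local, and hence global, maximizer of $v(z)-Sz$, and $\hat\Phi(S)=\Phi(S)$. Let $x_2$ maximize the concave function $2v(z)-Sz$, whose maximum is $h(S)+\Phi(S)$. If $g\geq x_2$, then
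\[
2v(g)\geq2v(x_2)\geq h(S)+\Phi(S)\geq p+\Phi(S).
\]
If $g<x_2$, then $2v(z)-Sz$ is non-decreasing on $[x,g]$, so $2v(g)-p\geq2v(x)-Sx\geq\Phi(S)$.
\end{proof}

It remains to bound the expectation of the right side in Lemma~\ref{lem:all}. Let $U$ be the set of outcomes with $\gamma(S,p)>0$. All its points have $p<S$, and it is relatively open in $(0,\infty)\times[0,\infty)$. It also satisfies
\begin{equation}\label{eq:slide}
(a,b)\in U\ \text{ and }\ 0\leq\delta\leq b\quad\Longrightarrow\quad(a+\delta,b-\delta)\in U .
\end{equation}
Indeed, as $\delta$ grows the share decreases, so $v'(g)$ does not decrease. The factor $(1-g)/S=(a-b+2\delta)/(a+\delta)^2$ has derivative $2(b-\delta)/(a+\delta)^3\geq0$.

Our deviations raise a schedule to a \emph{ramp} $k_{a,b}(S)=\min\{b,(a+b-S)^+\}$. This schedule equals $b$ up to the price $a$ and then falls with slope $-1$.

\begin{lemma}\label{lem:raise}
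Suppose $m$ has outcome $(S,p)$ against $M$, with $S>0$ and $p\leq c$. Let $k=k_{a,b}$ with $b\leq c$, and let $(S',p')$ be the outcome of $\max\{m,k\}$. If $k(S)\leq p$, the outcome does not change. Otherwise:
\begin{enumerate}
\item[(i)] $p'=k(S')>m(S')$ and $0<S'-S\leq p'-p$;
\item[(ii)] the utility increases by at least $f_T(p')-f_T(p)\geq-(p'-p)$, where $T=S-p$;
\item[(iii)] if $(S',p')\in U$, the utility strictly increases.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is clear. If $k(S)>p$, then $S'>S$ and $T'=M(S')\leq T$. So $p'-p=(S'-S)+(T-T')\geq S'-S$, and $p'>p\geq m(S')$. This gives (i) and shows that $p'\leq c$. The new utility is $f_{T'}(p')\geq f_T(p')$, which gives (ii). For (iii), the concave function $f_{T'}$ has positive derivative at $p'$. Hence $f_T(p)\leq f_{T'}(p)<f_{T'}(p')$.
\end{proof}

\begin{lemma}\label{lem:foc}
Let $m$ be a best response to a random $M$, and suppose $S>0$ almost surely. Then
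\[
\E\big[(w(S)-p)^+\,\gamma(S,p)\big]\leq0 .
\]
\end{lemma}

\begin{proof}
A best response has $p\leq c$ almost surely. Let $\Lambda$ be the countable set of values that $m$ takes on intervals of positive length.

\smallskip\noindent\emph{Step 1: almost surely, if $(S,p)\in U$ and $p<c$, then $p\in\Lambda$.}
Call a pair of positive rationals $(a,b)$ \emph{good} if $b<c$ and $(r,k_{a,b}(r))\in U$ whenever $k_{a,b}(r)>m(r)$. By Lemma~\ref{lem:raise}, the deviation to $\max\{m,k_{a,b}\}$ for a good pair never hurts, and it strictly helps whenever $k_{a,b}(S)>p$. This event therefore has probability zero. So does its union over all good pairs.

Now consider an outcome $(S,p)\in U$ of $m$ with $p<c$ and $p\notin\Lambda$. Then $m(r)>p$ for all $r<S$. Choose $\rho\in(0,S)$ with $[S-\rho,S+\rho]\times[p,p+\rho]\subseteq U$, and choose rationals with
\[
S<a<S+\rho,\qquad p<b<\min\{p+\rho,\ c,\ m(S-\rho)\}.
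\]
The flat part of $k_{a,b}$ lies above $m$ only inside this box. Its sloped part lies in $U$ by \eqref{eq:slide}. So $(a,b)$ is good and $k_{a,b}(S)>p$, which means that the outcome belongs to the null event above.

\smallskip\noindent\emph{Step 2: if $m(r)=\ell<c$ and $(r,\ell)\in U$, then $\E[\gamma\cdot\one(p=\ell,\,S\leq r)]\leq0$.}
Take $\epsilon>0$ so small that $\ell+\epsilon\leq c$ and $[r,r+\epsilon]\times\{\ell+\epsilon\}\subseteq U$. Consider the deviation to $\max\{m,k_{r+\epsilon,\ell+\epsilon}\}$. We apply Lemma~\ref{lem:raise} in three cases, which are exhaustive because $S\leq r$ implies $p\geq\ell$.
\begin{itemize}
\item If $S>r$, any changed outcome lies in $U$ by the choice of $\epsilon$ and \eqref{eq:slide}. So the player does not lose.
\item If $S\leq r$ and $p>\ell$, the outcome changes only when $p<\ell+\epsilon$. She then loses at most $\epsilon$.
\item If $S\leq r$ and $p=\ell$, then $S'\leq S+\epsilon\leq r+\epsilon$, and so $p'=\ell+\epsilon$. She gains at least $f_T(\ell+\epsilon)-f_T(\ell)$.
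\end{itemize}
Since the deviation is not profitable,
\[
\E\Big[\frac{f_T(\ell+\epsilon)-f_T(\ell)}{\epsilon}\cdot\one(p=\ell,\,S\leq r)\Big]\ \leq\ \Pr[\ell<p<\ell+\epsilon].
\]
As $\epsilon\to0$, the right side tends to $0$. The quotients are at least $-1$ and tend to $\gamma$, so Fatou's lemma gives the claim.

\smallskip\noindent\emph{Step 3: adding up.}
Fix $\ell<c$ and a downward-closed set $J\subseteq(0,\infty)$. Let $J'$ be the union of the intervals $(0,r]$ over all $r\in J$ with $m(r)=\ell$ and $(r,\ell)\in U$. By Step 2 and monotone convergence applied to $\gamma+1$, we have $\E[\gamma\cdot\one(p=\ell,\,S\in J')]\leq0$. If $p=\ell$ and $S\in J\setminus J'$, then $\gamma\leq0$. Hence
\[
\E[\gamma\cdot\one(p=\ell,\,S\in J)]\leq0 .
\]
Since $w$ is non-increasing, we may take $J=\{S>0:w(S)-\ell>\theta\}$. Integrating over $\theta>0$ gives
\[
\E[(w(S)-p)^+\gamma\cdot\one(p=\ell)]\leq0 .
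\]
We sum this over all $\ell\in\Lambda$ with $\ell<c$. The integrand is at least $-v(1)$, so the integration and summation are justified. In the remaining outcomes, either $p=c$ and $(w(S)-p)^+=0$, or $\gamma\leq0$ almost surely by Step 1.
\end{proof}

We can now prove the inequality announced at the start of the section.

\begin{lemma}\label{lem:master}
Every best response in $\LK$ to a random $M$ satisfies $\E[\hat\Phi(S)]\leq\E[2\hv(g)-p]$.
\end{lemma}

\begin{proof}
If $v$ is constant, then $p=0$ almost surely and the claim is clear. Otherwise, $S>0$ almost surely. For if not, her schedule is zero, and a small constant bid $\epsilon$ would gain $(v(1)-v(0))\Pr[S=0]$ at a cost of $\epsilon$. By Lemma~\ref{lem:cap}, also $p\leq h(S)$ almost surely. Now take expectations in Lemma~\ref{lem:all} and apply Lemma~\ref{lem:foc}.
\end{proof}

\section{Proportional mechanisms}\label{sec:prop}
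Lemma~\ref{lem:master} makes no assumption about the distribution that the player faces. This is why the next theorem allows correlated types.

\subsection{The $\LK$ mechanism}

\begin{theorem}\label{thm:main}
For every prior, every Bayes correlated equilibrium of $\LK$ satisfies
\[
\LW^*\ \leq\ 2\,\E\Big[\sum_i\hv_i(g_i)\Big]\ \leq\ 2\,\LW .
\]
For every $n\geq2$, the factor $2$ is tight already for pure Nash equilibria.
\end{theorem}

\begin{proof}
Conditional on $(t_i,s_i)$, the schedule of player $i$ is almost surely a best response. Averaging Lemma~\ref{lem:master} gives $\E[\hat\Phi_i(S)]\leq\E[2\hv_i(g_i)-p_i]$. In every realization, every allocation $x$ satisfies
\[
\sum_i\hv_i(x_i)\leq\sum_i\big(\hat\Phi_i(S)+Sx_i\big)\leq\sum_i\hat\Phi_i(S)+S=\sum_i\big(\hat\Phi_i(S)+p_i\big).
\]
Maximizing over $x$ and taking expectations proves the upper bound.

For tightness, we use the worst-case games for Kelly from \citep{CV17}. For $b>0$, let $v_1(z)=1+(1+b)^2z/b$ with $c_1=1$, and $v_2(z)=(1+b)^2z$ with $c_2=\infty$. Any other players have valuation zero and bid zero. Against constant schedules, a player only chooses her payment, and her utility is concave in it. The constant schedules $1$ and $b$ make both derivatives vanish, so they form an equilibrium. Its ratio is $(1+(1+b)^2)/(1+b(1+b))$, which tends to $2$ as $b\to0$.
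\end{proof}

Next we show that the guarantee is not vacuous. Some competition must be assumed, as it must for Kelly: a player with no rival wants to place the smallest positive bid.

\begin{theorem}\label{thm:exist}
Suppose that, in every type profile in the support of the prior, at least two players have strictly increasing valuations. Then $\LK$ has a Bayes--Nash equilibrium.
\end{theorem}

\begin{proof}
Treat each pair $(i,t_i)$ of positive probability as a separate agent, and let $N$ be the number of agents. Restrict an agent of type $(v,c)$ to schedules bounded by $\min\{c,v(1)\}$. By the Arzel\`a--Ascoli theorem, this set is compact and metrizable under locally uniform convergence.

For $\epsilon\geq0$, consider the game in which the price solves $S=\epsilon+\sum_jm_j(S)$. The price and the payments are continuous in $\epsilon$ and the schedules, and so are the shares wherever $S>0$. For $\epsilon>0$, the game has compact metric strategy spaces and continuous payoffs. It therefore has a mixed equilibrium $\sigma^\epsilon$ by the theorem of \citet{G52}. Take a sequence $\epsilon\to0$ along which $\sigma^\epsilon$ converges weakly to some $\sigma$.

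We claim that $S>0$ almost surely under $\sigma$. Suppose that $S=0$ with probability $\theta>0$, and fix a small $\delta\in(0,1/4)$. The condition $\sum_jm_j(0)<\delta/2$ is open. So, for small $\epsilon$ in the sequence, $S<\delta$ has probability at least $\theta/2$ under $\sigma^\epsilon$. In every outcome, some player with a strictly increasing valuation has share at most $1/2$. Hence some agent with such a valuation $v$ is present, with $S<\delta$ and share at most $1/2$, with probability at least $\theta/(2N)$.

Let this agent replace her schedule $m$ by $\max\{m,\sqrt\delta\}$, which is allowed when $\delta$ is small. Her share never decreases and her payment increases by at most $\sqrt\delta$. On the event above, the others still spend less than $\delta$, so her share becomes at least $\sqrt\delta/(\sqrt\delta+\delta)\geq2/3$. Her expected gain is at least
\[
\frac{\theta}{2N}\big(v(2/3)-v(1/2)\big)-\sqrt\delta .
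\]
For small $\delta$, this is positive for each of the finitely many possible $v$. This contradiction proves the claim.

The payoffs are bounded and, by the claim, continuous at almost every point under $\sigma$. So the equilibrium payoffs converge to those of $\sigma$. The payoff of each fixed deviation converges too, since a non-zero schedule ensures $S>0$ and the zero schedule always gives $v(0)$. Thus $\sigma$ is an equilibrium of the restricted game with $\epsilon=0$.

Finally, consider an unrestricted deviation $m$ that almost surely respects the budget. Almost surely, $\min\{m,c\}$ has the same outcome. By Lemma~\ref{lem:cap}, the restricted schedule $\min\{m,c,h\}$ is at least as good. So no deviation is profitable.
\end{proof}

The prior of Theorem~\ref{thm:scalar} satisfies the assumption of Theorem~\ref{thm:exist}. On that prior, $\LK$ has equilibria and all of them are within a factor of $2$, while no strategies in any scalar mechanism do better than a factor of $K/5$.

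\subsection{The Kelly mechanism}
Under complete information, the optimal share of each player is a fixed number. In this case Lemma~\ref{lem:point} alone is enough.

\begin{theorem}\label{thm:kelly-ce}
The $\lpoa$ of Kelly over correlated equilibria, and over mixed Nash equilibria, is $2$.
\end{theorem}

\begin{proof}
The example in Theorem~\ref{thm:main} gives the lower bound. For the upper bound, let $x$ be an optimal allocation. Fix a player $i$, put $w=\hv_i(x_i)$, and condition on her bid $b$. We claim that
\begin{equation}\label{eq:ce}
w\leq\E[\,2v_i(g_i)-b+Sx_i\mid b\,].
\end{equation}
Since she could bid zero, $\E[v_i(g_i)\mid b]\geq b$. This proves \eqref{eq:ce} when $b\geq w$. If $v_i$ is constant, then $b=0$ and \eqref{eq:ce} is clear. In the remaining case, $S>0$ almost surely, as in Lemma~\ref{lem:master}, and $b<w\leq c_i$. A slightly higher bid is affordable, so Fatou's lemma gives $\E[\gamma(S,b)\mid b]\leq0$. Lemma~\ref{lem:point} then gives \eqref{eq:ce}.

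We now average \eqref{eq:ce} over $b$. Since also $w\leq2c_i-\E[p_i]$, we obtain
\[
\hv_i(x_i)\leq2\min\{\E[v_i(g_i)],c_i\}-\E[p_i]+x_i\E[S].
\]
Summing over the players and using $S=\sum_ip_i$ gives $\LW^*\leq2\,\LW$.
\end{proof}

The bound extends neither to incomplete information nor to coarse correlated equilibria.

\begin{theorem}\label{thm:kelly-lower}
For $n\geq3$, the $\lpoa$ of Kelly is at least $419/207>2.02$ over Bayes--Nash equilibria with independent types. It is more than $2.06$ over coarse correlated equilibria.
\end{theorem}

\begin{proof}
Both examples have three players. Any others have valuation zero and bid zero. Budgets are infinite unless stated.

\smallskip\noindent\emph{Bayes--Nash equilibria.}
Player 1 has valuation $1+16z$ and budget $1$, and bids $1$. Player 2 has valuation $\frac{25}{23}z$ and bids $0$. With probability $2/5$, player 3 has valuation $\frac{25}{16}z$ and bids $1/4$; otherwise she has valuation zero and bids $0$. Expected utilities are concave in a player's own bid. Their derivatives at these bids, for player 1, player 2 and the non-zero type of player 3, are
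\[
16\cdot\tfrac25\cdot\tfrac{4}{25}-1>0,\qquad
\tfrac{25}{23}\big(\tfrac35+\tfrac25\cdot\tfrac45\big)-1=0,\qquad
\tfrac{25}{16}\cdot\tfrac{16}{25}-1=0 .
\]
Player 1 already bids her whole budget, so this is an equilibrium. We have
\[
\LW=1+\tfrac25\cdot\tfrac{25}{16}\cdot\tfrac15=\tfrac98,\qquad
\LW^*=1+\tfrac35\cdot\tfrac{25}{23}+\tfrac25\cdot\tfrac{25}{16}=\tfrac{419}{184},
\]
and the ratio is $419/207$.

\smallskip\noindent\emph{Coarse correlated equilibria.}
Players 1 and 2 have budget $1/2$ and valuation $\frac12+\frac{11}{5}\min\{z,\frac12\}$. Player 3 has valuation $1.08z$. The bids are $(\frac12,\frac12,0)$ with probability $0.98$, and $(\frac18,\frac18,\frac18)$ otherwise.

Players 1 and 2 each have expected utility $\frac{11}{10}+\frac1{6000}$. A fixed bid $y\leq1/2$ gives either of them at most
\[
\tfrac12+0.98\cdot\tfrac{11}{5}\cdot\frac{y}{y+1/2}+0.02\cdot\tfrac{11}{10}-y .
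\]
This expression is increasing on $[0,1/2]$ and equals $\frac{11}{10}$ at $y=1/2$.

Player 3 has expected utility $0.0047$. Split the cost of a fixed bid $y$ as $0.95y+0.05y$, and use the inequality $Ay/(y+T)-\theta y\leq(\sqrt A-\sqrt{\theta T})^2$ twice. Her utility from that bid is
\[
\frac{1.0584\,y}{y+1}+\frac{0.0216\,y}{y+1/4}-y\ \leq\ \big(\sqrt{1.0584}-\sqrt{0.95}\big)^2+\big(\sqrt{0.0216}-\sqrt{0.0125}\big)^2<0.0042 .
\]
So the bids form a coarse correlated equilibrium, with $\LW=1.0072$ and $\LW^*=2.08$.

To make the valuations differentiable, replace $\min\{z,\frac12\}$ by a non-negative, non-decreasing, concave and differentiable function within $10^{-5}$ of it. The margin of $1/6000$ absorbs this change, and $\LW$ and $\LW^*$ are unaffected.
\end{proof}

\section{A mechanism that meets the lower bound}\label{sec:pq}
We now remove the remaining gap of $1/n$ and cover coarse correlated equilibria as well. Let $\mu=1-1/n$. In the \emph{price-quoting} mechanism $\PQ$, the signal of player $j$ has three parts: a non-increasing, right-continuous demand function $D_j:\mathbb{R}_{\geq0}\to[0,1]$, a priority $\tau_j\geq0$, and a quote $q_{ji}\geq0$ for each other player $i$. The mechanism works as follows.
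\begin{enumerate}
\item The unit price of player $i$ is $\pi_i=\max_{j\neq i}q_{ji}$.
\item The demands $D_i(\pi_i)$ are served in decreasing order of priority while the resource lasts. If the remainder does not suffice for a group of equal priority, it is divided in proportion to their demands. Any leftover is not allocated.
\item With $R_0=\sum_i\pi_ig_i$, player $j$ pays
\[
p_j=\pi_jg_j+\Big(\frac1\mu\max_{i\neq j}q_{ji}(1-g_i)-R_0\Big)^+ .
\]
\end{enumerate}
The second term is a surcharge that makes a player liable for quotes that the revenue does not support. As a result, the total revenue $R=\sum_jp_j$ always satisfies
\begin{equation}\label{eq:back}
\pi_i(1-g_i)\leq\mu R\qquad\text{for every }i.
\end{equation}

\begin{theorem}\label{thm:pq}
The mechanism $\PQ$ has a pure Nash equilibrium in every game of complete information. For every prior, every Bayes coarse correlated equilibrium almost surely satisfies
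\[
\max_x\sum_i\hv_i(x_i)\ \leq\ \Big(2-\frac1n\Big)\sum_i\hv_i(g_i).
\]
Hence the $\lpoa$ of $\PQ$ is exactly $2-1/n$ for every concept of Section~\ref{sec:prelim}. This is optimal among mechanisms that have pure Nash equilibria under complete information.
\end{theorem}

\begin{proof}
Let $\Psi_i(\pi)=\max\{v_i(z)-\pi z: z\in[0,1],\ \pi z\leq c_i\}\geq0$. Since $p_i\geq\pi_ig_i$, every outcome satisfies $u_i\leq\Psi_i(\pi_i)$. Note that $\pi_i$ does not depend on the signal of player $i$.

\smallskip\noindent\emph{Efficiency.}
Let $D_i^*(\pi)$ be the smallest maximizer in the definition of $\Psi_i(\pi)$. It is non-increasing and right-continuous, and it depends only on $t_i$. Suppose player $i$ deviates to the demand $D_i^*$, priority $\tau$ and zero quotes. She pays no surcharge and respects her budget. Her utility is $\Psi_i(\pi_i)$ if $\tau$ exceeds all other priorities, and it is non-negative otherwise, by concavity. Letting $\tau\to\infty$ shows that $\E[u_i\mid t_i]\geq\E[\Psi_i(\pi_i)\mid t_i]$ in equilibrium. Hence $u_i=\Psi_i(\pi_i)$ almost surely.

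Fix such a realization and any allocation $x$. We have $\hv_i(x_i)-\pi_ix_i\leq\Psi_i(\pi_i)$, because either $x_i$ is affordable or the left side is negative. Using $p_i\geq\pi_ig_ix_i$ and \eqref{eq:back},
\[
\hv_i(x_i)\leq v_i(g_i)-p_i+\pi_ix_i\leq v_i(g_i)+\pi_i(1-g_i)x_i\leq v_i(g_i)+\mu Rx_i .
\]
As $\hv_i(x_i)\leq c_i$, we may replace $v_i(g_i)$ by $\hv_i(g_i)$ in the last expression. Also, $u_i\geq0$ gives $p_i\leq\hv_i(g_i)$, so $R\leq\sum_i\hv_i(g_i)$. Summing over the players gives the factor $1+\mu=2-1/n$.

\smallskip\noindent\emph{Existence.}
For $S>0$, let $d_i(S)$ be the unique solution $z$ of $(1-z)v_i'(z)=S$ if $v_i'(0)>S$, and let $d_i(S)=0$ otherwise. Put
\[
z_i(S)=\min\{d_i(S),\,c_i/(c_i+S)\}<1,
\]
where the fraction is read as $1$ if $c_i=\infty$. The function $z_i$ is continuous and tends to $0$ as $S\to\infty$. As $S\to0$, it tends to the smallest maximizer $\bar z_i$ of $v_i$.

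If $\sum_i\bar z_i\leq1$, set $g_i=\bar z_i$ and $\pi_i=0$. Otherwise, choose $S>0$ with $\sum_iz_i(S)=1$, and set $g_i=z_i(S)$ and $\pi_i=S/(1-g_i)$. In both cases $g_i$ attains $\Psi_i(\pi_i)$. Indeed, in the second case, either $g_i=d_i(S)$ is affordable and satisfies the first-order condition at the price $\pi_i$, or $\pi_ig_i=c_i$ and $v_i'(g_i)\geq\pi_i$.

Let every player $j$ submit the constant demand $g_j$, priority $0$ and the quotes $q_{ji}=\pi_i$. All demands are served. There is no surcharge in the first case. In the second case, convexity of $z/(1-z)$ gives
\[
R_0=S\sum_j\frac{g_j}{1-g_j}\ \geq\ \frac{Sn}{n-1}\ =\ \frac{\pi_i(1-g_i)}{\mu}\qquad\text{for every }i,
\]
so again there is none. Each player obtains $\Psi_i(\pi_i)$, which no deviation can exceed.

Tightness and optimality now follow from Theorem~\ref{thm:cv}.
\end{proof}

The proof shows that, in equilibrium, every player gets her best affordable share at her price in almost every state. Under complete information this can always be arranged, so Theorem~\ref{thm:pq} determines the optimal $\lpoa$ for mixed, correlated and coarse correlated equilibria. Under incomplete information, Bayes correlated equilibria still exist, since a mediator can recommend a pure equilibrium of the realized profile. Bayes--Nash equilibria may not. For this reason we regard $\LK$ as the meaningful guarantee for that setting.

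\section{Open problems and possible extensions}\label{sec:open}
Consider mechanisms that have pure Nash equilibria under complete information and Bayes--Nash equilibria for every prior as in Theorem~\ref{thm:exist}. One would like to know whether such a mechanism can attain exactly $2-1/n$ over all Bayes--Nash equilibria. We have not settled this. Our results give $2$ with guaranteed Bayes--Nash equilibria, and $2-1/n$ without them.

For scalar signals and independent types, Theorem~\ref{thm:kelly-lower} rules out a bound of $2$ for Kelly, but not for every scalar mechanism. The exact $\lpoa$ of Kelly over Bayes--Nash equilibria with independent types, and over coarse correlated equilibria, also remains unknown.

Finally, the analysis of $\LK$ uses deviations that depend on the player's own schedule, so it does not cover coarse correlated equilibria. A continuous mechanism that guarantees a factor of $2$ for these would give the same guarantee for no-regret learning, which the unbounded priorities of $\PQ$ do not support.

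\end{document}
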